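\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oF}{\overline F}
\newcommand{\oG}{\overline G}
\newcommand{\oH}{\overline H}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title[Branching processes in long-tailed environment]{Branching processes with immigration in long-tailed random environment: general offspring laws and exact conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foss, Korshunov and Palmowski found the tail asymptotics of a branching process $Z_n$ with size-1 immigration and geometric offspring laws, when the logarithm $\xi$ of the random offspring mean is subexponential and satisfies further conditions. We assume only that $\xi$ is long-tailed and prove that $\PP(Z_n>m)\sim\PP(M_n>\log m)$ uniformly in $n$, where $M_n$ is the maximum of the associated random walk. This holds in the subcritical, critical and supercritical regimes, with or without a finite mean, for a class of offspring laws containing the geometric, Poisson and binomial ones. The upper bound holds for all offspring laws.

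We then give necessary and sufficient conditions on $\xi$ for the explicit asymptotics at a fixed time, uniformly in time, and in the stationary regime. In particular, square-root insensitivity is not needed. We also find the stationary tail when an atypical environment may fail to produce a large population, and extend the principle of a single atypical environment.
\end{abstract}

\maketitle

\section{Introduction and main results}

Branching processes with immigration are a basic tool for the random walk in random environment studied by Solomon \cite{So} and by Kesten, Kozlov and Spitzer \cite{KKS}. The numbers of left steps made from successive sites before a hitting time form such a process, with geometric offspring laws and one immigrant per generation. We keep this immigration and allow general offspring laws.

Let $Q,Q_1,Q_2,\ldots$ be i.i.d.\ random probability distributions on $\mathbb Z^+$ with finite positive means $e^{\xi},e^{\xi_1},e^{\xi_2},\ldots$, and let $\cA=\sigma(Q_1,Q_2,\ldots)$. Put
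\[
Z_0=0,\qquad Z_n=\sum_{i=1}^{Z_{n-1}+1}B_{n,i},
\]
where, given $\cA$, the $B_{n,i}$ are independent and $B_{n,i}$ has law $Q_n$. We write $B$ for a variable with conditional law $Q$, and $F$ for the distribution of $\xi$. Let $S_n=\xi_1+\ldots+\xi_n$ and
\[
M_n=\max_{0\le k\le n}S_k,\qquad M=M_\infty,\qquad L_n=\max_{0\le k\le n}(S_n-S_k),
\]
so that $L_n$ and $M_n$ have the same law. The sequence $Z_n$ is stochastically increasing. If $M<\infty$ a.s., it converges in law to a stationary variable $Z$; see Section \ref{s:upper}. This is so under the stability condition
\begin{equation}\label{stab}
\EE\xi=-a\in(-\infty,0).
\end{equation}

Under Cram\'er-type conditions on $\xi$, the tails of $Z_n$ and $Z$ were studied in \cite{DS} and \cite{BK}. We consider the case where $F$ is \emph{long-tailed}, that is, $\oF(x):=\PP(\xi>x)>0$ and $\oF(x+1)\sim\oF(x)$ as $x\to\infty$. Recall that $F$ is \emph{subexponential} if $\PP(\xi_1^++\xi_2^+>x)\sim2\oF(x)$. For $F$ with finite mean put $F_I(x,y]=\int_x^y\oF(t)dt$ and define distributions on $\mathbb R^+$ by
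\[
\oF_h(x)=\min(1,F_I(x,x+h]),\qquad \oF_I=\oF_\infty.
\]
Following Korshunov \cite{K02}, we write $F\in\cS_*$ if $\overline{F_h*F_h}(x)\sim2\oF_h(x)$ uniformly in $h\ge1$. This class contains the class $\cS^*$ of \emph{strong subexponential} distributions, for which $\int_0^x\oF(x-y)\oF(y)dy\sim2\oF(x)\EE\xi^+$; see \cite[Lemma 9]{DFK}. Under \eqref{stab} it is known that
\begin{align}
\PP(M_n>x)&\sim a^{-1}F_I(x,x+na]\ \text{ uniformly in }n\ge1&&\text{if }F\in\cS_*,\label{rw1}\\
\PP(M>x)&\sim a^{-1}\oF_I(x)&&\text{if $F_I$ is subexponential},\label{rw2}
\end{align}
see \cite{K02} and \cite[Theorem 5.2]{FKZ} respectively.

The closest earlier work is that of Foss, Korshunov and Palmowski \cite{FKP}, who extended a result of \cite{BP} for $n=1$. For geometric offspring laws they proved that, as $m\to\infty$,
\begin{align}
\PP(Z_n>m)&\sim n\oF(\log m)\quad\text{for fixed }n,\label{fix}\\
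\PP(Z_n>m)&\sim a^{-1}F_I(\log m,\log m+na]\quad\text{uniformly in }n\ge1,\label{unif}\\
\PP(Z>m)&\sim a^{-1}\oF_I(\log m),\label{stat}
\end{align}
for subexponential $F$, for $F\in\cS^*$ and for subexponential $F_I$ respectively. For \eqref{unif} and \eqref{stat} they assumed, besides \eqref{stab}, that
\begin{equation}\label{extra}
\xi\text{ is bounded below},\qquad \oF(x-\sqrt x)\sim\oF(x),\qquad e^{\sqrt x}\,\oF(x)\to\infty.
\end{equation}
They left open whether the square-root insensitivity in \eqref{extra} is essential.

Our first result needs no assumption on the drift and no subexponentiality. It involves two conditions on the offspring laws. The first is
\begin{equation}\tag{B}
\PP(B\le e^y\mid\xi>y)\to0\quad\text{as }y\to\infty.
\end{equation}
For long-tailed $F$, Theorem \ref{t:comp}(i) with $n=1$ shows that (B) is equivalent to $\PP(Z_1>m)\sim\oF(\log m)$. The second is of Kesten--Stigum type: for some nonincreasing function $\varphi$, almost surely
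\begin{equation}\tag{K}
\EE\bigl[Be^{-\xi};\,B-1>e^{\xi+y}\bigm|\xi\bigr]\le\varphi(y)\ \text{ for all }y\ge0,\qquad\int_0^\infty y\varphi(y)dy<\infty.
\end{equation}
If the walk $S_n$ is transient, we only require $\int_0^\infty\varphi(y)dy<\infty$ in (K).

\begin{thm}\label{t:comp}
Let $F$ be long-tailed.

{\rm(i)} For arbitrary offspring laws, as $m\to\infty$ uniformly in $n\ge1$,
\[
\PP(Z_n>m,\ L_n\le\log m)=o(\PP(M_n>\log m)).
\]
In particular, $\PP(Z_n>m)\le(1+o(1))\PP(M_n>\log m)$.

{\rm(ii)} Assume {\rm(K)}. Then
\begin{equation}\label{comp}
\PP(Z_n>m)\sim\PP(M_n>\log m)\quad\text{as }m\to\infty\text{ uniformly in }n\ge1
\end{equation}
if and only if {\rm(B)} holds.
\end{thm}

Under \eqref{comp}, the events $\{Z_n>m\}$ and $\{L_n>\log m\}$ coincide up to a set of relatively negligible probability, and every tail result for $M_n$ or $M$ transfers to $Z_n$ or $Z$. Neither integrability condition in (K) can be relaxed to the borderline power; see Section \ref{s:ex}.

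The next results say when the explicit formulas hold. They do not use (K).

\begin{thm}\label{t:fix}
Let $F$ be long-tailed, let {\rm(B)} hold and fix $n\ge2$. Then \eqref{fix} holds if and only if $F$ is subexponential.
\end{thm}

Over long time horizons a large population must not collapse too often. Put $\Delta(y)=\xi-\log\EE(\min(B,e^y)\mid Q)$ and consider the condition
\begin{equation}\tag{T}
\EE\min(\Delta(y),y)\to0\quad\text{as }y\to\infty.
\end{equation}
We have $\Delta(y)\downarrow0$ and $\Delta(0)=\xi-\log\PP(B>0\mid Q)$. So, under \eqref{stab}, (T) follows from the classical condition $\EE|\log\PP(B>0\mid Q)|<\infty$ of Smith and Wilkinson \cite{SW}.

\begin{thm}\label{t:unif}
Let $F$ be long-tailed and let \eqref{stab} hold.

{\rm(i)} Assume {\rm(T)}. Then \eqref{unif} holds if and only if {\rm(B)} holds and $F\in\cS_*$.

{\rm(ii)} Assume that $\oF$ is regularly varying. Then \eqref{unif} holds if and only if {\rm(B)} and {\rm(T)} hold.
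\end{thm}

Part (ii) makes no prior assumption on the offspring laws. We do not know the weakest substitute for (T) when $\oF$ is not regularly varying.

The stationary tail can be found even when (B) fails. The relevant form of (B) is now
\begin{equation}\tag{B$_I$}
\int_x^\infty\PP(B\le e^y,\ \xi>y)dy=o(\oF_I(x))\quad\text{as }x\to\infty.
\end{equation}

\begin{thm}\label{t:stat}
Assume \eqref{stab} and {\rm(T)}.

{\rm(i)} If $F_I$ is subexponential then, with $Z$ independent of $Q$ on the right,
\[
\PP(Z>m)=\frac1a\int_{\log m}^\infty\EE\bigl[1-Q([0,e^y])^{Z+1};\ \xi>y\bigr]dy+o(\oF_I(\log m)).
\]

{\rm(ii)} If $F_I$ is long-tailed, then any two of the following imply the third: the asymptotics \eqref{stat}; the condition {\rm(B$_I$)}; the subexponentiality of $F_I$.
\end{thm}

The offspring conditions are easy to check. If $\EE(B(B-1)\mid Q)\le Ce^{2\xi}$, then (K) holds with $\varphi(y)=Ce^{-y}$. In this case the Cauchy--Schwarz inequality gives $\Delta(0)\le\log(1+Ce^\xi)$, so \eqref{stab} implies (T). If
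\[
\lim_{c\to\infty}\limsup_{y\to\infty}\PP(B\le e^{\xi-c}\mid\xi>y)=0,
\]
then (B) holds for long-tailed $F$ and (B$_I$) for long-tailed $F_I$, because $\PP(B\le e^y,\xi>y)\le\oF(y)-\oF(y+c)+\PP(B\le e^{\xi-c},\xi>y+c)$. Geometric, Poisson and binomial laws satisfy both requirements, as do negative binomial laws of fixed shape.

Thus, for these laws and \emph{every} long-tailed $F$, the relation \eqref{comp} holds, and
\[
\eqref{fix}\text{ with }n\ge2\iff F\text{ is subexponential},
\]
while under \eqref{stab}
\[
\eqref{unif}\iff F\in\cS_*,\qquad\eqref{stat}\iff F_I\text{ is subexponential}.
\]
No part of \eqref{extra} is needed. In particular, Weibull tails $e^{-x^\beta}$ with $\beta\in[1/2,1)$ produce no correction terms. The condition $F\in\cS^*$ is not necessary either; see Section \ref{s:ex}.

The principle of a single atypical environment from \cite{FKP} extends to the same generality. For $K,\delta>0$ and $1\le k\le n$ let
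\begin{multline*}
E_{n,k}(m)=\bigl\{Z_{k-1}\le K,\ \xi_k>\log m+a(n-k),\\
|S_j-S_k+a(j-k)|\le K+\delta(j-k)\text{ for all }j\in[k,n]\bigr\}.
\end{multline*}

\begin{thm}\label{t:psae}
Assume \eqref{stab}, {\rm(B)}, {\rm(T)} and that $F\in\cS_*$ is long-tailed. Then, for every $\delta>0$,
\[
\lim_{K\to\infty}\liminf_{m\to\infty}\inf_{n\ge1}\PP\Bigl(\bigcup_{k=1}^nE_{n,k}(m)\Bigm|Z_n>m\Bigr)=1.
\]
\end{thm}

Our results are related to those on the perpetuity
\[
R_n:=\EE(Z_n\mid\cA)=\sum_{k=0}^{n-1}e^{S_n-S_k}.
\]
Dyszewski \cite{Dy} and Korshunov \cite{K20} proved the analogues of \eqref{fix}--\eqref{stat} for $R_n$, the uniform one for $F\in\cS^*$. For geometric offspring laws, $Z_n$ is itself geometric given $\cA$, so in that case the mere removal of \eqref{extra} could also be derived from \cite{K20}. This route gives neither \eqref{comp} nor the converses, and it is not available for general offspring laws. The converse to \eqref{rw2} is due to Korshunov \cite{K97}. Tail constants that involve the stationary law, as in Theorem \ref{t:stat}(i), occur for other Markov chains in \cite{BoK,K20}. Our proofs use the dual process of \cite{SW} and the standard single big jump construction, as in \cite{FKP,K20}.

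Sections \ref{s:upper}--\ref{s:psae} contain the proofs, and Section \ref{s:ex} gives examples and extensions. Throughout, $C$ denotes constants that do not depend on $x$ or $n$.

\section{Proof of the upper bound, Theorem \ref{t:comp}(i)}\label{s:upper}

Write $p_n(x)=\PP(M_n>x)$ for $1\le n\le\infty$. For $x\ge0$ and integer $i\ge1$ put
\[
\tau=\min\{k:S_k>x\},\qquad I_i=(x-i,x-i+1],\qquad N_i=\#\{0\le k<\tau:S_k\in I_i\}.
\]
For $n=\infty$, we read $\tau\le n$ as $\tau<\infty$. We need two facts about the random walk.

\begin{lemma}\label{l:lt}
If $F$ is long-tailed, then $p_n(x+1)\sim p_n(x)$ as $x\to\infty$ uniformly in $n$. Moreover,
\begin{equation}\label{potter}
p_n(x-y)\le Ce^{y/2}p_n(x)\quad\text{for all }n\ge1,\ x\in\mathbb R,\ y\ge0.
\end{equation}
\end{lemma}

\begin{lemma}\label{l:green}
Let $\PP(\xi=0)<1$ and $\gamma_i=\sum_{k\ge0}\PP(|S_k|<1,M_k\le i)$. Then $\gamma_i\le Ci$, and $\gamma_i\le C$ if $S_n$ is transient. For all $x\ge0$, $i\ge1$ and $n\le\infty$,
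\begin{equation}\label{g1}
\sum_{k\le n}\PP(k<\tau,\ S_k\in I_i)\le\gamma_ip_n(x-i).
\end{equation}
If $F$ is long-tailed, then also
\begin{equation}\label{g2}
\EE[N_i;\ \tau\le n]\le C\gamma_ip_n(x).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:lt}]
Fix $\eps>0$ and choose $A>0$ with $\oF(y+1)\ge(1-\eps)\oF(y)$ for $y\ge A$. Then
\begin{equation}\label{shift}
\PP(\xi>y+1\mid\xi>A)\ge(1-\eps)\PP(\xi>y\mid\xi>A)\quad\text{for all real }y.
\end{equation}
Let $\sigma=\min\{k:\xi_k>A\}$ and $l=\lfloor x/A\rfloor$. If $\sigma=j\le l$, the walk cannot exceed $x$ before time $j$. Conditioning on all increments except $\xi_j$ and using \eqref{shift}, we get
\[
\PP(M_n>x+1,\ \sigma=j)\ge(1-\eps)\PP(M_n>x,\ \sigma=j).
\]
Given $\sigma>l$, the increments remain independent and become stochastically smaller. So $\PP(M_n>x,\sigma>l)\le F(A)^lp_n(x)$. Therefore $p_n(x+1)\ge(1-\eps)(1-F(A)^l)p_n(x)$, which proves the first claim.

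Now take $x_0>0$ such that $p_n(x)\le e^{1/2}p_n(x+1)$ for all $n$ and $x\ge x_0$. Iterating this, and using $p_n(x)\ge\oF(x_0)>0$ for $x\le x_0$, we obtain \eqref{potter}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:green}]
The transient case of the bound on $\gamma_i$ is clear. In general, split the path at its strict ascending ladder epochs. The mean number of ladder heights in $[0,i]$ is $O(i)$. By the duality lemma \cite[XII.2]{Fe}, the occupation measure of the piece between two such epochs is a shift of the renewal measure of the weak descending ladder heights. That measure is bounded on intervals of length $2$. Hence $\gamma_i\le Ci$.

Let $\rho$ be the time of the first visit to $I_i$. Given the path up to $\rho$, the mean of $N_i$ is at most $\gamma_i$. Since $\rho\le n$ implies $M_n>x-i$, \eqref{g1} follows. Next, by the Markov property,
\[
\EE[N_i;\tau\le n]=\sum_{k<n}\EE[p_{n-k}(x-S_k);\ k<\tau,S_k\in I_i]\le\gamma_i\EE[p_{n-\rho}(i-1);\ \rho<\min(\tau,n)],
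\]
whereas $p_n(x)\ge\EE[p_{n-\rho}(i);\ \rho<\min(\tau,n)]$. Now \eqref{potter} gives \eqref{g2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}(i)]
Put $e_n(x)=\EE[\min(1,e^{-x}R_n);\ L_n\le x]$. By the conditional Markov and Jensen inequalities,
\begin{equation}\label{markov}
\PP(Z_n>e^x,\ L_n\le x)\le e_n(x),\qquad\EE\min(1,e^{-x}Z_n)\le p_n(x)+e_n(x).
\end{equation}
By time reversal, $(R_n,L_n)$ has the law of $(\sum_{k=1}^ne^{S_k},M_n)$. Let $x\ge c>0$. Separate the event $\{x-c<M_n\le x\}$, and on $\{M_n\le x-c\}$ apply \eqref{g1} at level $x-c$. This gives
\begin{equation}\label{en}
e_n(x)\le p_n(x-c)-p_n(x)+Ce^{-c}\sum_{i\ge1}ie^{-i}p_n(x-c-i).
\end{equation}
By Lemma \ref{l:lt}, the right side is at most $(o(1)+Ce^{-c/2})p_n(x)$, with $C$ independent of $c$. Hence
\begin{equation}\label{eno}
e_n(x)=o(p_n(x))\quad\text{uniformly in }n.\qedhere
\end{equation}
\end{proof}

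The bounds \eqref{markov} and \eqref{en} do not use long-tailedness. They give $\PP(Z_n>e^x)\le p_\infty(x-c)+Ce^{-c}$, so $Z_n$ is tight when $M<\infty$ a.s. Letting $n\to\infty$ in \eqref{en}, we also see that
\begin{equation}\label{einf}
\limsup_{n\to\infty}e_n(x)=o(p_\infty(x))\quad\text{whenever $M$ has a long-tailed law.}
\end{equation}

\section{Proof of the lower bound, Theorem \ref{t:comp}(ii)}\label{s:lower}

We start with a representation of the generating function. Let $g(u)=1-\EE((1-u)^B\mid Q)$, and let $g_k$ correspond to $Q_k$. For $x\ge0$ define the dual chain
\[
u_0=e^{-x},\qquad u_k=g_k(u_{k-1}),\qquad Y_k=-\log u_k.
\]
Composing generating functions and reversing the order of $Q_1,\ldots,Q_n$, we get
\[
q_n(x):=1-\EE(1-e^{-x})^{Z_n}=1-\EE\prod_{k=1}^n(1-u_k).
\]
Let $U_k$ be independent uniform variables on $[0,1]$, independent of $\cA$, and let $\theta=\min\{k\ge1:U_k\le u_k\}$. Then $q_n(x)=\PP(\theta\le n)$ when $Y_0=x$. We put $q_\infty=\lim q_n$. The chain $Y_k$ is monotone in $Y_0$, and
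\begin{equation}\label{dual}
Y_k=Y_0-S_k+\sum_{j=1}^kD_j(Y_{j-1}),\qquad\text{where }D(y):=\log\frac{e^{\xi-y}}{g(e^{-y})}
\end{equation}
and $D_j$ corresponds to $Q_j$. Since $g$ is concave with $g(0)=0$ and $g'(0)=e^\xi$, the function $D$ is nonnegative and decreases to $0$. In particular, $Y_k\ge Y_0-S_k$.

\begin{lemma}\label{l:taub}
Let $F$ be long-tailed. Uniformly over any given set of values of $n$, the relations $\PP(Z_n>e^x)\sim p_n(x)$ and $q_n(x)\sim p_n(x)$ are equivalent.
\end{lemma}

\begin{proof}
Both $\PP(Z_n>e^x)$ and $q_n(x)$ are at most $\EE\min(1,e^{-x}Z_n)\le(1+o(1))p_n(x)$, by \eqref{markov} and \eqref{eno}. For $x\ge c>0$,
\[
q_n(x+c)\le\PP(Z_n>e^x)+e^{-c}\EE\min(1,e^{-x}Z_n),\qquad q_n(x-c)\ge(1-e^{-e^c})\PP(Z_n>e^x).
\]
Apply Lemma \ref{l:lt} and let $c\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}(ii)]
The case $n=1$ shows that (B) is necessary. Assume (B) and (K), and fix $\eps\in(0,1/4)$. We start the dual chain from $Y_0=x+c$, keep $\tau$ as the passage time over $x$, and show that for a suitable $c$
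\begin{equation}\label{goal}
\PP(\tau\le n,\ \theta>n)\le(3\eps+o(1))p_n(x)\quad\text{uniformly in }n.
\end{equation}
Then $q_n(x+c)\ge(1-3\eps+o(1))p_n(x)$, and Lemmas \ref{l:lt} and \ref{l:taub} complete the proof.

\emph{Step 1: the chain follows the walk until time $\tau$.} Since $ju-1+(1-u)^j\le ju\min(1,(j-1)u)$, we have
\[
1-e^{-D(y)}\le\EE\bigl[Be^{-\xi}\min(1,(B-1)e^{-y})\bigm|Q\bigr].
\]
For $z=y-\xi\ge0$, split according to whether $B-1>e^{\xi+z/2}$. By (K),
\[
\EE[1-e^{-D(y)}\mid\xi]\le\psi(z):=\varphi(z/2)+e^{-z/2}.
\]
Let $\Lambda=\sum_{1\le j<\tau}D_j(x+c-S_{j-1})$. Conditioning on the walk and using \eqref{g2}, we obtain
\[
\EE[1-e^{-\Lambda};\ \tau\le n]\le\EE\Bigl[\sum_{1\le j<\tau}\psi(x+c-S_j);\ \tau\le n\Bigr]\le Cp_n(x)\sum_{i\ge1}\gamma_i\psi(c+i-1).
\]
By (K) and Lemma \ref{l:green}, the last series tends to $0$ as $c\to\infty$. Fix $c$ such that
\begin{equation}\label{st1}
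\PP(\tau\le n,\ \Lambda>1)\le\eps p_n(x)\quad\text{for all }x\ge0,\ n\le\infty.
\end{equation}
Let $W=x-S_{\tau-1}$ be the undershoot. By \eqref{dual} and the monotonicity of $D$, we have $Y_{\tau-1}\le W+c+1$ on $\{\Lambda\le1\}$.

\emph{Step 2: large undershoot.} By (B) and Lemma \ref{l:taub}, $q_1(y)\sim\oF(y)$. Hence
\[
\EE[g(e^{-y-c-1});\ \xi>y]\ge q_1(y+c+1)-e_1(y)\sim\oF(y).
\]
So there is $w>0$ such that $\EE[1-g(e^{-y-c-1});\xi>y]\le\eps\oF(y)$ for $y>w$. On $\{\tau=k,\Lambda\le1,\theta>k\}$ we have $\xi_k>y$ and $U_k>g_k(e^{-y-c-1})$, where $y=x-S_{k-1}$. Therefore, for all $x\ge0$ and $n\le\infty$,
\begin{equation}\label{st2}
\PP(\tau\le n,\ \Lambda\le1,\ W>w,\ \theta>\tau)\le\eps\sum_{k\le n}\EE[\oF(x-S_{k-1});\ \tau\ge k]=\eps p_n(x).
\end{equation}

\emph{Step 3: small undershoot.} Let $l\le\infty$ be such that $M_l<\infty$ a.s. Choose $t$ with $\oF(t)\le\oF(w)/2$ and $p_l(t)\le1/2$. Given $\tau$ and $W\le w$, with probability at least $1/4$ we have $\xi_\tau\le t$ and the walk gains at most $t$ during the next $l$ steps. By Lemma \ref{l:lt},
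\begin{equation}\label{st3}
\PP(W\le w,\ n-l\le\tau\le n)\le4\bigl(p_n(x)-p_n(x+2t)\bigr)=o(p_n(x))
\end{equation}
uniformly in $n$. If $M<\infty$ a.s., take $l=\infty$; then \eqref{st1}--\eqref{st3} give \eqref{goal}.

Otherwise $M=\infty$ a.s. Put $y_*=w+c+1$. By \eqref{st1} and \eqref{st2} with $n=\infty$, for every $x\ge0$, with probability at least $1-2\eps$ either $\theta<\infty$ or the chain visits $[0,y_*]$. So $\inf_yq_\infty(y)\ge(1-2\eps)q_1(y_*)>0$. By the Markov property and L\'evy's zero-one law, $q_\infty\equiv1$. Choose a finite $l$ with $q_l(y_*)\ge1-\eps$, and let $\rho=\min\{k:Y_k\le y_*\}$. Then
\[
\PP(\Lambda\le1,\ W\le w,\ \tau<n-l,\ \theta>n)\le\PP(\rho\le n-l,\ \theta>n)\le\eps\PP(\rho\le n)\le\eps p_n(x-w-2),
\]
the last step because $Y_k\ge x+c-S_k$. Together with \eqref{st1}--\eqref{st3} and Lemma \ref{l:lt}, this proves \eqref{goal}.
\end{proof}

\section{Finite time horizon tail asymptotics, proofs of Theorems \ref{t:fix} and \ref{t:unif}}\label{s:fin}

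First we restate (T). For $t\ge0$ we have $\min(j,t)ue^{-tu}\le1-(1-u)^j\le\min(1,ju)$. Taking $u=e^{-y}$ and $t=e^{y/2}$ gives $\Delta(y)\le D(y)\le\Delta(y/2)+e^{-y/2}$. Hence (T) is equivalent to
\begin{equation}\label{TD}
\EE\min(D(y),y)\to0\quad\text{as }y\to\infty.
\end{equation}

Fix $\eps\in(0,1/8)$. We work in one of two settings:
\begin{itemize}
\item[(a)] $b=1$, and the time indices $l,n$ are bounded by a fixed $n_0$;
\item[(b)] \eqref{stab} and (T) hold, $b=a+\eps$, and $l,n$ are arbitrary.
\end{itemize}
Define $\eta\ge-\infty$ by
\[
e^\eta=\min\bigl(e^\xi,\ \max\{j:Q([j,\infty))\ge1-\eps\}\bigr),
\]
and $\eta_k$ likewise from $Q_k$. Let $\oG(y)=\PP(\eta>y)$. On $\{\eta\le y<\xi\}$ we have $Q([0,e^y])>\eps$, so
\begin{equation}\label{GF}
0\le\oF(y)-\oG(y)\le\eps^{-1}\PP(B\le e^y,\ \xi>y).
\end{equation}
In particular, (B) implies $\oG(y)\sim\oF(y)$. Put $X_k=\log(1+Z_k)$ and $r_n(x)=\sum_{0\le l<n}\oG(x+bl)$.

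We need three auxiliary results. The second yields both the lower bounds and the converses.

\begin{lemma}\label{l:desc}
In either setting there is $c_0$ such that $\PP(Z_l>e^x\mid Z_0=j)\ge1-\eps$ for all $x\ge0$, all $l$ and all $j\ge e^{x+bl+c_0}$.
\end{lemma}

\begin{lemma}\label{l:key}
In either setting there are $c$ and $A_0$ such that, for all $A\ge A_0$, $x\ge c$ and $n$,
\begin{equation}\label{key}
\PP(Z_n>e^{x-c})\ge(1-4\eps)\sum_{l=0}^{n-1}\EE\,\oG\bigl(\max(x-X_{n-1-l},A)+bl\bigr).
\end{equation}
\end{lemma}

\begin{lemma}\label{l:conv}
Let $V,V'$ be i.i.d., let $X\ge0$, and let $r\ge0$ be nonincreasing. Suppose that $\PP(V>y)\le C_0\min(\PP(X>y),r(y))$ for all $y\ge A$. Then, for $x\ge A$,
\[
\PP(V+V'>x)\le2\PP(V>x-A)+C_0^2\bigl[\EE r(\max(x-X,A))-r(x)+r(x)\PP(X>A)\bigr].
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:desc}]
Consider setting (b). Let $\delta=(b-a)/3$ and $y=x+1+\delta l+c_1$, and start the dual chain from $y+c_1$. By Markov's inequality applied to the variables truncated at $\delta l$,
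\[
\PP\Bigl(\sum_{k\le l}D_k(y)>\delta l\Bigr)\le\delta^{-1}\EE\min(D(y),y).
\]
By \eqref{TD} and the strong law of large numbers, we can choose $c_1$ such that, for all $x$ and $l$, with probability at least $1-\eps/4$,
\[
M\le c_1,\qquad-S_l\le(a+\delta)l+c_1,\qquad\sum_{k\le l}D_k(y)\le\delta l.
\]
On this event the chain stays in $[y,\infty)$, so \eqref{dual} gives $Y_l\le x+1+bl+3c_1$. By monotonicity, the same bound holds for the chain started from $x+1$. For that chain and large $c_0$,
\[
\EE\bigl[(1-e^{-x-1})^{Z_l}\bigm|Z_0=j\bigr]\le\EE(1-u_l)^j\le\eps/4+\exp(-e^{c_0-1-3c_1})\le\eps/2.
\]
It remains to note that $(1-e^{-x-1})^{Z_l}>1/2$ when $Z_l\le e^x$.

In setting (a) argue in the same way with $0$ in place of $a$ and $M_{n_0}$ in place of $M$, using $D(y)\to0$ a.s.\ instead of \eqref{TD}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
Take $c=c_0+1$, and take $A_0$ such that $\sum_{i<l}\oF(A_0+bi)\le\eps$ for all admissible $l$. For $k=n-l$ consider the events
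\begin{align*}
C_k&=\{\eta_k>\max(x-X_{k-1},A)+bl\},\\
C_k'&=\{Z_k\ge(Z_{k-1}+1)e^{\eta_k}/2\},\\
C_k''&=\{Z_n>e^{x-c},\ \eta_{n-i}\le A+bi\text{ for all }0\le i<l\}.
\end{align*}
The probability of $C_k$ is the $l$th term in \eqref{key}. Given $Q_k$ and $Z_{k-1}$, each $B_{k,i}$ is below $e^{\eta_k}$ with probability at most $\eps$. By Markov's inequality for the number of such $i$, the event $C_k'$ has conditional probability at least $1-2\eps$.

On $C_k\cap C_k'$ we have $Z_k\ge e^{x+bl-1}$. By Lemma \ref{l:desc} and the choice of $A_0$, the event $C_k''$ then has probability at least $1-2\eps$ given the past up to time $k$. Finally, the events $C_k\cap C_k'\cap C_k''$ are disjoint, since on each of them $l$ is the least $i$ with $\eta_{n-i}>A+bi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:conv}]
The event $\{V+V'>x,\ \min(V,V')\le A\}$ has probability at most $2\PP(V>x-A)$. The function $f(v)=r(\max(x-v,A))\mathbf 1\{v>A\}$ is nondecreasing and vanishes for $v\le A$. Hence
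\[
\PP(V+V'>x,\ V>A,\ V'>A)\le C_0\EE f(V)\le C_0^2\EE f(X).
\]
Since $r(\max(x-X,A))\ge r(x)$, we have $\EE f(X)\le\EE r(\max(x-X,A))-r(x)\PP(X\le A)$.
\end{proof}

For $V\ge0$, the opposite bound $\PP(V+V'>x)\ge2\PP(V>x)-\PP(V>x)^2$ always holds. So only upper bounds are needed to prove subexponentiality.

\begin{proof}[Proof of Theorem \ref{t:fix}]
Use setting (a). Since $X_{n-1}$ stochastically dominates $X_1$ and all $X_k\ge0$, \eqref{key} gives
\begin{equation}\label{keyfix}
\PP(Z_n>e^{x-c})\ge(1-4\eps)\bigl[\EE\,\oG(\max(x-X_1,A))+(n-1+o(1))\oF(x)\bigr].
\end{equation}
The expectation is at least $\oG(x)\sim\oF(x)$, so $\PP(Z_n>e^x)\ge(n+o(1))\oF(x)$. If $F$ is subexponential, then $p_n(x)\le\PP(\xi_1^++\ldots+\xi_n^+>x)\sim n\oF(x)$, and Theorem \ref{t:comp}(i) gives \eqref{fix}.

Conversely, \eqref{fix} and \eqref{keyfix} imply
\[
\EE\,\oG(\max(x-X_1,A))-\oG(x)\le(8n\eps+o(1))\oF(x).
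\]
Apply Lemma \ref{l:conv} with $V=\xi^+$, $X=X_1$, $r=\oG$ and $C_0=2$. By (B) its hypothesis holds for large $A$, and we may also require $\PP(X_1>A)\le\eps$. We get $\PP(V+V'>x)\le(2+4(8n+1)\eps+o(1))\oF(x)$. Thus $F$ is subexponential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unif}(i)]
The case $n=1$ of \eqref{unif} is equivalent to (B), so we may assume (B). Use setting (b). Uniformly in $n$,
\begin{equation}\label{rn}
(b^{-1}+o(1))F_I(x,x+na]\le r_n(x)\le(a^{-1}+o(1))F_I(x,x+na],
\end{equation}
and a fixed shift of $x$ changes $F_I(x,x+na]$ by a factor $1+o(1)$. By \eqref{key}, $\PP(Z_n>e^{x-c})\ge(1-4\eps)r_n(x)$ for large $x$. This proves the lower bound in \eqref{unif}. If $F\in\cS_*$, the upper bound follows from Theorem \ref{t:comp}(i) and \eqref{rw1}.

Conversely, assume \eqref{unif}. For $h\ge1$ let $n=\lceil h/a\rceil$. For large $x$,
\[
\oF_h(x)\le F_I(x,x+na]\le F_I(x,x+2na]\le(3+2a)\oF_h(x).
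\]
Apply \eqref{key} at time $2n$. For $l<n$ the variable $X_{2n-1-l}$ stochastically dominates $X_n$; for $l\ge n$ we use $X_{2n-1-l}\ge0$. We obtain
\[
\EE r_n(\max(x-X_n,A))-r_n(x)\le\frac{\PP(Z_{2n}>e^{x-c})}{1-4\eps}-r_{2n}(x)\le(C\eps+o(1))\oF_h(x)
\]
uniformly in $h$, by \eqref{unif} and \eqref{rn}, with $C$ depending only on $a$.

Now apply Lemma \ref{l:conv} with $V$ of law $F_h$, $X=X_n$, $r=r_n$ and $C_0=2(a+1)$. By \eqref{unif} and \eqref{rn}, one large $A$ satisfies its hypothesis for all $h$, and by tightness we may require $\sup_n\PP(X_n>A)\le\eps$. Hence $\overline{F_h*F_h}(x)\le(2+C\eps+o(1))\oF_h(x)$ uniformly in $h$, that is, $F\in\cS_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unif}(ii)]
Let $\oF$ have index $-\alpha$, so $\alpha\ge1$. Then $F\in\cS^*\subset\cS_*$, and we only have to show that \eqref{unif} implies \eqref{TD}.

By \eqref{unif}, \eqref{rw1} and Lemma \ref{l:taub}, $q_n(x)\sim p_n(x)\sim a^{-1}F_I(x,x+na]$ uniformly in $n$. Start the dual chain from $x$. Since $u_k\le e^{S_k-x}$, we have $\PP(\theta\le n,M_n\le x)\le e_n(x)$. Consequently
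\begin{equation}\label{surv}
\PP(\theta>n,\ M_n>x)=o(p_n(x)).
\end{equation}
Suppose that $\EE\min(D(4x),4x)\ge\kappa>0$ along a sequence $x\to\infty$, and let $n=\lfloor x/a\rfloor$. For $t>0$,
\[
\frac{q_n(tx)}{x\oF(x)}\to\phi(t):=\frac1a\int_t^{t+1}s^{-\alpha}ds,
\]
and $\phi$ is continuous and strictly decreasing. By the Markov property,
\begin{equation}\label{add}
\EE[q_n(Y_n);\ \theta>n]=q_{2n}(x)-q_n(x)\sim\phi(2)x\oF(x).
\end{equation}

We show that the left side is smaller than this. Either $Y_k\le4x$ for all $k<n$, or the sum in \eqref{dual} exceeds $3x+S_k$ at some time $k<n$. Hence
\[
Y_n\ge x-S_n+\min\Bigl(\sum_{k\le n}D_k(4x),\ 3x+\min_{k\le n}S_k\Bigr).
\]
Here $S_n/x\to-1$ and $\min_{k\le n}S_k/x\to-1$ in probability. The sum $\sum_{k\le n}\min(D_k(4x)/(4x),1)$ has mean $\mu\ge\kappa/(5a)$ for large $x$, and second moment at most $\mu^2+\mu$. By the Paley--Zygmund inequality, there is $\kappa'>0$ such that $\PP(Y_n\ge(2+\kappa')x)\ge\kappa'$ for large $x$ in the sequence. Also $\PP(Y_n<tx)\to0$ for every $t<2$.

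Split the expectation in \eqref{add} according to the value of $M_n$, using $Y_n\ge x-M_n$ and a fixed $A>0$.
\begin{itemize}
\item On $\{M_n\le x/2\}$ the ratio $q_n(Y_n)/(x\oF(x))$ is bounded. So this part is at most $((1-\kappa')\phi(2)+\kappa'\phi(2+\kappa')+o(1))x\oF(x)$.
\item The part $\{x/2<M_n\le x-A\}$ is at most $q_\infty(A)p_n(x/2)\le Cq_\infty(A)x\oF(x)$.
\item The part $\{M_n>x-A\}$ is $o(x\oF(x))$, by \eqref{surv} and Lemma \ref{l:lt}.
\end{itemize}
Since $q_\infty(A)\to0$ as $A\to\infty$, this contradicts \eqref{add}.
\end{proof}

\section{Stationary tail asymptotics, proof of Theorem \ref{t:stat}}\label{s:stat}

We use setting (b), with $\eps<a/2$.

\begin{proof}[Proof of Theorem \ref{t:stat}(i)]
Let $\chi_k=\min(\xi_k,\log\max_{i\le Z_{k-1}+1}B_{k,i})$. As $k\to\infty$,
\[
\PP(\chi_k>y)\uparrow\oH(y):=\EE[1-Q([0,e^y])^{Z+1};\ \xi>y]\le\oF(y).
\]
Put $J(x)=\int_x^\infty\oH(y)dy$. Since $F_I$ is long-tailed, a fixed shift of $x$ changes $J(x)$ by $o(\oF_I(x))$. As before we write $l=n-k$. For large $x$, the event
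\[
O_k=\{\xi_{n-i}\le x+bi\text{ for all }0\le i<l\}
\]
has probability at least $1-\eps$, for all $k\le n$.

We begin with the lower bound. The events $\{\chi_k>x+c_0+bl\}\cap O_k$ are disjoint. By Lemma \ref{l:desc},
\[
\PP(Z_n>e^x)\ge(1-2\eps)\sum_{l<n}\PP(\chi_{n-l}>x+c_0+bl).
\]
Letting $n\to\infty$, we get $\PP(Z>e^x)\ge(1-2\eps)b^{-1}J(x+c_0)$, which gives the lower bound.

For the upper bound we use \eqref{markov} in the form
\begin{equation}\label{sub}
\PP(Z_n>e^x)\le p_n(x)+e_n(x)-\PP(Z_n\le e^x,\ L_n>x).
\end{equation}
Let $b'=a-\eps$ and
\begin{align*}
\Gamma_k&=\{X_{k-1}\le c,\ \xi_k>x+c+bl,\ \chi_k\le x-3c+b'l\},\\
\Gamma_k'&=O_k\cap\Bigl\{-bl-c\le S_n-S_k\le-b'l+c,\ \sum_{i=k}^{n-1}e^{S_n-S_i}\le e^{x-c}\Bigr\}.
\end{align*}
Choose $c$ large. By the tightness of $X_k$ and $R_l$ and the law of large numbers, for large $x$ and all $k\le n$ we have $\PP(\Gamma_k')\ge1-2\eps$ and
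\[
\PP(\Gamma_k)\ge(1-\eps)\oF(x+c+bl)-\oH(x-3c+b'l).
\]
The events $\Gamma_k$ and $\Gamma'_k$ are independent, and the intersections $\Gamma_k\cap\Gamma_k'$ are disjoint.

On $\Gamma_k\cap\Gamma_k'$ we have $L_n\ge S_n-S_{k-1}>x$. Also $\chi_k<\xi_k$, so $Z_k\le e^{X_{k-1}+\chi_k}\le e^{x-2c+b'l}$. Given $\cA$ and the past up to time $k$, the mean of $Z_n$ is then at most $2e^{x-c}$. Thus $Z_n\le e^x$ with conditional probability at least $1-2e^{-c}\ge1-\eps$. Summing over $k$,
\[
\liminf_{n\to\infty}\PP(Z_n\le e^x,\ L_n>x)\ge(1-2\eps)(1-\eps)\Bigl[\frac{1-\eps}{b}\oF_I(x+c)-\frac1{b'}J(x-3c-b')\Bigr].
\]
Substituting into \eqref{sub} and using \eqref{rw2} and \eqref{einf}, we obtain $\PP(Z>e^x)\le a^{-1}J(x)+(C\eps+o(1))\oF_I(x)$, where $C$ depends only on $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stat}(ii)]
We have
\[
\PP(Z=0)\PP(B\le e^y,\xi>y)\le\oF(y)-\oH(y)\le\PP(B\le e^y,\xi>y).
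\]
Here $\PP(Z=0)=\EE Q(\{0\})^{Z+1}>0$, because $\PP(\xi<0)>0$. So, for subexponential $F_I$, part (i) shows that \eqref{stat} and (B$_I$) are equivalent.

Now assume \eqref{stat} and (B$_I$). By \eqref{GF},
\[
(b^{-1}+o(1))\oF_I(x)\le r_\infty(x)\le(a^{-1}+o(1))\oF_I(x).
\]
Let $X=\log(1+Z)$. Letting $n\to\infty$ in \eqref{key} and using Fatou's lemma, we get
\[
\EE r_\infty(\max(x-X,A))-r_\infty(x)\le\frac{\PP(Z>e^{x-c})}{1-4\eps}-r_\infty(x)\le(C\eps+o(1))\oF_I(x).
\]
Apply Lemma \ref{l:conv} with $V$ of law $F_I$, $r=r_\infty$, $C_0=2(a+1)$ and $A$ large. It gives $\overline{F_I*F_I}(x)\le(2+C\eps+o(1))\oF_I(x)$, so $F_I$ is subexponential.
\end{proof}

\section{Proof of the principle of a single atypical environment, Theorem \ref{t:psae}}\label{s:psae}

Repeat the proof of Lemma \ref{l:key} in setting (b), with $A=A_0$ and $x=\log m+c\ge A$, making two changes. Replace $C_k$ by its subset $\{Z_{k-1}\le K,\ \eta_k>x+bl\}$. Intersect $C_k''$ with the event
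\[
\{|S_j-S_k+a(j-k)|\le K+\delta(j-k)\text{ for all }j\in[k,n]\}.
\]
For large $K$, this event and $\{Z_{k-1}\le K\}$ each have probability at least $1-\eps$, for all $k\le n$. The resulting intersections are still disjoint. Since $\xi_k\ge\eta_k$, they lie in $E_{n,k}(m)\cap\{Z_n>m\}$. Their total probability is at least $(1-6\eps)r_n(x)$.

By \eqref{rn} and Theorem \ref{t:unif}(i), the conditional probability in the theorem is at least $(1-6\eps)a/(a+\eps)+o(1)$, uniformly in $n$. Let $\eps\downarrow0$. \qed

\section{Examples and related models}\label{s:ex}

{\bf Sharpness of (K).} Let $Q$ be geometric with probability $1/2$. Otherwise let $Q$ put mass $1/N$ at a random integer $N$ and the rest at $0$, where $\PP(\log N>y)\sim y^{-\beta}$; then $\xi=0$. Choose the geometric parameter so that $\oF$ is regularly varying and $\EE\xi^2<\infty$. Then (B) holds, and the inequality in (K) holds with $\varphi(y)=C(1+y)^{-\beta}$.

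Let $\beta=1$ and $\EE\xi<0$, so the walk is transient. For laws of the second type, $\Delta(y)=(\log N-y)^+$, so (T) fails. By Theorem \ref{t:unif}(ii) and \eqref{rw1}, \eqref{comp} fails.

Let $\beta=2$, $\EE\xi=0$ and $n=\lfloor x^2\rfloor$. By the invariance principle, the event
\[
\Bigl\{L_n>x,\ \max_{k\le n}L_k\le2x,\ \max_{n/2\le k\le n}(S_n-S_k)\le x/2\Bigr\}
\]
has probability bounded away from $0$. This remains so if we also require some $Q_k$, $n/2<k\le n$, to be of the second type with $\log N>3x$, because given the types the values of $N$ are independent of the walk. On the resulting event,
\[
\PP(Z_n>e^x\mid\cA)\le\PP(Z_k>0\mid\cA)+ne^{-x/2}\le ne^{-x}+ne^{-x/2}\to0.
\]
So $\PP(Z_n\le e^x,L_n>x)\not\to0$, and by Theorem \ref{t:comp}(i), \eqref{comp} fails.

\medskip
{\bf Strong subexponentiality is not necessary.} We exhibit $F\in\cS_*\setminus\cS^*$. Let $w(y)=\log(e+y)$ and
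\[
\oF(y)=\frac{\ell(y)}{(e+y)w(y)^2},\qquad y\ge0,
\]
with the remaining mass at $-2$. Set $x_0=1$ and $\ell=1$ on $[0,1]$. Given $x_{i-1}$, let $\ell$ be continuous, constant on $[x_{i-1},x_i/2]$, and such that
\[
\ell(x_i-y)=\ell(x_i)\bigl(1+i^{-1}\log(1+y)\bigr),\qquad0\le y\le x_i/2.
\]
Choose $x_i>8x_{i-1}$ so large that $\ell(x_i)\le\ell(x_{i-1})/2$ and $\int_{x_{i-1}}^{x_i/2}\oF(y)\log(1+y)dy\ge i^2$. Then $F$ is long-tailed with negative mean. Moreover, $\int_0^{x_i}\oF(x_i-y)\oF(y)dy\ge i\oF(x_i)$, so $F\notin\cS^*$.

An interval $[x/4,x]$ meets at most one of the intervals $[x_i/2,x_i]$. Hence $\oF(x-y)\le Cw(y)\oF(x)$ for $0\le y\le3x/4$. Let $h\ge1$, $t=\min(h,x)$ and $0\le y\le x/2$. Integration gives $\oF_h(x-y)\le Cw(y)\oF_h(x)$. If $y\le t$, then $\oF(x-y)\le Cw(t)\oF(x+t)$ and $t\oF(x+t)\le\oF_h(x)$, so
\[
\oF_h(x-y)\le\oF_h(x)+y\oF(x-y)\le(1+Cyw(t)/t)\oF_h(x).
\]
Let $V$ have law $F_h$. Its density on $(0,\infty)$ is at most $\oF$, and $\PP(V>y)\le h\oF(y)$. Therefore
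\begin{align*}
\frac{\EE[\oF_h(x-V);\,A<V\le x/2]}{\oF_h(x)}
&\le\PP(V>A)+\frac{Cw(t)}t\EE[V;A<V\le t]\\
&\quad+C\EE[w(V);V>\max(A,h)]\ \le\ \frac C{w(A)}.
\end{align*}
Also $\oF_h(x/2)^2\le Cw(x)\oF_I(x/2)\oF_h(x)=o(\oF_h(x))$, because $\ell\to0$. Since
\[
\overline{F_h*F_h}(x)=2\EE[\oF_h(x-V);V\le x/2]+\oF_h(x/2)^2,
\]
and $\oF_h(x-A)\sim\oF_h(x)$ uniformly in $h$, we conclude that $F\in\cS_*$.

\medskip
{\bf Zero-modified geometric laws.} Let $Q$ be a mixture of the unit mass at $0$, with fixed weight $p\in(0,1)$, and a geometric law. Under \eqref{stab}, (T) holds. Also $Q([0,e^y])\to p$ when $y\to\infty$ and $\xi-y\to\infty$. For subexponential $F_I$, Theorem \ref{t:stat}(i) gives
\[
\PP(Z>m)\sim a^{-1}(1-\EE p^{Z+1})\oF_I(\log m).
\]

\medskip
{\bf Infinite mean.} Assume (B) and (K). Let $\PP(\xi<-x)\sim c_-x^{-\alpha}$ and $\oF(x)\sim c_+x^{-\beta}$, where $0<\alpha<1$ and $\beta>\alpha$. Combining \eqref{comp} with the asymptotics for $M$ in \cite[Corollary 1]{DFK}, we get
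\[
\PP(Z>m)\sim\frac{c_+\Gamma(\beta-\alpha)}{c_-\Gamma(\beta)\Gamma(1-\alpha)}(\log m)^{\alpha-\beta}.
\]

\medskip
{\bf Perpetuities and random-size immigration.} We have $R_n\ge e^{L_n}$ on $\{L_n>0\}$. So \eqref{eno} shows that $\PP(R_n>m)\sim\PP(M_n>\log m)$ uniformly in $n$ for every long-tailed $F$.

Finally, let the numbers of immigrants be i.i.d., independent of everything else, at least $1$ and with finite mean. The new process dominates $Z_n$, and its conditional mean is a constant multiple of $R_n$. Hence, for long-tailed $F$, \eqref{comp} holds for it whenever it holds for $Z_n$.

\begin{thebibliography}{99}
\bibitem{BK} B. Basrak and P. Kevei, Limit theorems for branching processes with immigration in a random environment, \emph{Extremes} 25 (2022), 623--654.
\bibitem{BP} A. Bhattacharya and Z. Palmowski, Slower variation of the generation sizes induced by heavy-tailed environment for geometric branching, arXiv:1906.10498.
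\bibitem{BoK} A. A. Borovkov and D. Korshunov, Large-deviation probabilities for one-dimensional Markov chains. Part 3: Prestationary distributions in the subexponential case, \emph{Theory Probab. Appl.} 46 (2002), 603--618.
\bibitem{DFK} D. Denisov, S. Foss and D. Korshunov, Tail asymptotics for the supremum of a random walk when the mean is not finite, \emph{Queueing Syst.} 46 (2004), 15--33.
\bibitem{DS} D. V. Dmitruschenkov and A. V. Shklyaev, Large deviations of branching processes with immigration in random environment, \emph{Discrete Math. Appl.} 27 (2017), 361--376.
\bibitem{Dy} P. Dyszewski, Iterated random functions and slowly varying tails, \emph{Stochastic Process. Appl.} 126 (2016), 392--413.
\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{FKP} S. Foss, D. Korshunov and Z. Palmowski, Branching processes with immigration in atypical random environment, \emph{Extremes} 25 (2022), 55--77. Statements are quoted from the July 2020 version, arXiv:2007.13507.
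\bibitem{FKZ} S. Foss, D. Korshunov and S. Zachary, \emph{An Introduction to Heavy-Tailed and Subexponential Distributions}, 2nd ed., Springer, 2013.
\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer, A limit law for random walk in a random environment, \emph{Compositio Math.} 30 (1975), 145--168.
\bibitem{K97} D. Korshunov, On distribution tail of the maximum of a random walk, \emph{Stochastic Process. Appl.} 72 (1997), 97--103.
\bibitem{K02} D. Korshunov, Large-deviation probabilities for maxima of sums of independent random variables with negative mean and subexponential distribution, \emph{Theory Probab. Appl.} 46 (2002), 355--366.
\bibitem{K20} D. Korshunov, Slowly varying asymptotics for signed stochastic difference equations, arXiv:2007.13349.
\bibitem{SW} W. L. Smith and W. E. Wilkinson, On branching processes in random environments, \emph{Ann. Math. Statist.} 40 (1969), 814--827.
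\bibitem{So} F. Solomon, Random walks in a random environment, \emph{Ann. Probab.} 3 (1975), 1--31.
\end{thebibliography}

\end{document}
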